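\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rc}{\rho_{\mathcal C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\Bin}{Bin}

\title{Distribution-Free Bounds for Successive Sums\\ of Random Vectors on Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_n$ be a sum of $n$ independent random vectors in $\RR^d$ with common law $F$. Zaitsev showed that, apart from degenerate cases, one more summand changes the probability of any convex set by at most $c(F)/\sqrt n$. We settle the question of whether the constant can be made independent of $F$ under a centering condition, as it can on the line. For every symmetric $F$, with no moment assumption, the change is at most $C\sqrt{d/n}$, and $\sqrt d$ cannot be replaced by $o(\sqrt{d/\log d})$. Symmetry can be weakened to a lower bound $q$ on the half-space depth of the origin. For polyhedra with $m$ faces, in arbitrary dimension, the worst case has exact order $\min\{1,\sqrt{\log(m+1)/(nq)}\}$ when $q\le1/2$. On the line we find the extremal law for every $n$ and $q$, and show that the best constant in Zaitsev's inequality of 1980 is $1/\sqrt{2e}$. The multivariate upper bounds come from one inequality, which controls the probability that a random walk leaves or enters a convex set at a given step by the relative error of the empirical measure on half-spaces.
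\end{abstract}

\section{Introduction}

Limit theorems for sums of independent random variables usually need moments, and their error bounds depend on the law of the summands. A smaller group of results, going back to Kolmogorov, holds uniformly over very large classes of laws (see \citealp{AZ}). These results are well developed on the line and much less so in several dimensions. We study one of the most basic of them, which concerns the effect of adding a single summand.

Let $X_1,X_2,\ldots$ be independent with law $F$ on $\RR^d$, and let $S_n=X_1+\cdots+X_n$. For a set $K$, put
\begin{equation}\label{eq:D}
D_n(K)=\PP(S_n\in K)-\PP(S_{n+1}\in K).
\end{equation}
Two restrictions are needed for $D_n(K)$ to be small. The sets cannot be arbitrary, because successive positions of a simple random walk have disjoint supports. The law cannot be arbitrary either, because if it lives on a hyperplane that misses the origin, then $S_n$ and $S_{n+1}$ live on disjoint hyperplanes. It is therefore natural to take $K$ convex and to require that the origin be a reasonably central point of $F$. The problem is whether $D_n(K)$ is then of order $n^{-1/2}$, uniformly in both $K$ and $F$.

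The quantity (\ref{eq:D}) is the probability that the walk leaves $K$ at step $n+1$, minus the probability that it enters $K$ at that step. If $K$ is a half-space, an exit needs a step of one sign and an entrance needs a step of the other. This links both events to the number of steps of each sign, which is binomial whatever $F$ may be. We show that the link survives when any number of half-spaces are intersected. The only cost is a maximum over their normal directions, and that maximum is controlled by empirical process theory.

Our main consequence is that
\begin{equation}\label{eq:main}
\sup_{K\text{ convex}}|D_n(K)|\le C\sqrt{d/n}
\end{equation}
for every symmetric $F$, with an absolute constant $C$. The factor $\sqrt d$ is optimal up to $\sqrt{\log d}$. We prove a version for nonsymmetric laws in terms of half-space depth. We also determine the worst case up to absolute constants for polyhedra with a given number of faces, and exactly for half-lines.

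The closest earlier work is by Zaitsev and his coauthors. For $d=1$, \citet{Z80} proved that if zero is a $q$-quantile of $F$, then the Kolmogorov distance between $S_n$ and $S_{n+1}$ is at most $c/\sqrt{n\min\{q,1-q\}}$. Numerical values for $c$ were obtained by \citet{Mai} and \citet{Gol}. For symmetric laws in $\RR^d$, bounds of order $n^{-1/2}$ that are uniform in $F$ were proved for distribution functions by \citet{Z88}, and for polyhedra by \citet{GZ}. In the latter case the constant depends on the number of faces, so the result does not pass to general convex sets. \citet{Z23} treated all convex sets, with a constant $c(F)$ that depends on the law. To our knowledge, no bound uniform in both $F$ and $K$ has appeared for any $d\ge2$.

Our method has a precedent in a different area. \citet{Kane} bounded the average sensitivity of an intersection of half-spaces on the discrete cube by adding the half-spaces one at a time and charging each increase to the points that have just been removed. A Gaussian counterpart of his bound is due to Nazarov (see \citealp{KOS}). We use the same scheme. Two things are new here. Exchangeability takes the place of the sign changes of the cube, which allows us to remove a summand with an arbitrary law. In addition, we follow exits and entrances together and add the half-spaces in a particular order, which allows the probability of a positive step to vary with the direction.

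Section~\ref{sec:back} fixes notation and treats the line. Section~\ref{sec:gen} states the general inequality and bounds its right-hand side. Section~\ref{sec:app} applies it to polyhedra and convex sets, and gives lower bounds. Section~\ref{sec:disc} describes what remains open. All proofs are in the appendix.

\section{Background}\label{sec:back}

\subsection{Notation and Assumptions}

Throughout, $n\ge1$ and $N=n+1$. We write $X$ for a vector with law $F$, and $F_N=N^{-1}\sum_{i=1}^N\delta_{X_i}$ for the empirical measure. The letters $c$ and $C$ denote positive absolute constants. For random vectors $Y$ and $Z$ in $\RR^d$, let
\[
\rc(Y,Z)=\sup_K|\PP(Y\in K)-\PP(Z\in K)|,
\]
where $K$ ranges over the convex Borel sets. For real variables, $\rho(Y,Z)$ denotes the Kolmogorov distance, in which $K$ ranges over the half-lines $(-\infty,x]$.

A \emph{polyhedron with at most $m$ faces} is a set
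\begin{equation}\label{eq:K}
K=\bigcap_{j=1}^m H_j,\qquad H_j=\{x:\ip{u_j}{x}\le t_j\},
\end{equation}
and we call $u_1,\ldots,u_m$ its normals. For a direction $u$, put
\[
E_u^-=\{x:\ip ux\le0\},\qquad E_u^+=\{x:\ip ux\ge0\}.
\]
We use the following assumptions, in which $0<q\le1$.
\begin{itemize}
\item[(A1)] \emph{Depth along the normals:} $F(E_u^-)\ge q$ and $F(E_u^+)\ge q$ for $u\in\{u_1,\ldots,u_m\}$.
\item[(A2)] \emph{Depth in all directions:} $F(E_u^+)\ge q$ for every $u\in\RR^d$.
\item[(A3)] \emph{Symmetry:} $X$ and $-X$ have the same law.
\end{itemize}
Assumption (A3) implies (A2) with $q=1/2$, and (A2) implies (A1) for every polyhedron. None of them restricts the tails of $F$ or excludes lattice laws. The \emph{half-space depth} of a point $a$ is $\inf_u\PP(\ip u{X-a}\ge0)$ \citep{Tukey}, so (A2) says that the origin has depth at least $q$.

Finally, for a Borel set $B$ define the exit and entrance probabilities
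\[
\out(B)=\PP(S_n\in B,\ S_N\notin B),\qquad \inn(B)=\PP(S_n\notin B,\ S_N\in B).
\]
Then $D_n(B)=\out(B)-\inn(B)$, and hence
\begin{equation}\label{eq:Dmax}
|D_n(B)|\le\max\{\out(B),\inn(B)\}.
\end{equation}

\subsection{Sums on the Line}

In one dimension an elementary monotone coupling solves the problem exactly, for any number of added summands.

\begin{theorem}\label{thm:line}
Let $d=1$ and assume (A2) with $0<q<1$. Let $B_r\sim\Bin(r,1-q)$. Then for all $n,k\ge1$,
\begin{equation}\label{eq:line}
\rho(S_n,S_{n+k})\le\rho(B_n,B_{n+k}),
\end{equation}
with equality when $F$ is the Bernoulli law with mean $1-q$. In particular,
\begin{equation}\label{eq:line1}
\rho(S_n,S_{n+1})\le(1-q)\max_j\binom nj q^j(1-q)^{n-j}\le\frac1{\sqrt{2e\,nq}},
\end{equation}
and the constant $1/\sqrt{2e}$ cannot be lowered.
\end{theorem}

The proof is in Section~\ref{pf:line}. If zero is a $q$-quantile of $F$, then its depth is at least $\min\{q,1-q\}$. The extremal law has zero as a $q$-quantile. So the best constant in the inequality of \citet{Z80} is $1/\sqrt{2e}=0.4288\ldots$.

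The coupling splits $F$ into a lower and an upper part. In higher dimensions no single splitting serves all directions, and a different argument is needed.

\section{General Results on Exits and Entrances}\label{sec:gen}

\subsection{A Bound in Terms of the Empirical Measure}

For a polyhedron (\ref{eq:K}) with all $F(E_{u_j}^\pm)>0$, define
\[
R^-=\EE\max_{j\le m}\left(1-\frac{F_N(E^-_{u_j})}{F(E^-_{u_j})}\right)_+,\qquad
R^+=\EE\max_{j\le m}\left(\frac{F_N(E^+_{u_j})}{F(E^+_{u_j})}-1\right)_+ .
\]

\begin{theorem}\label{thm:gen}
For every such polyhedron $K$,
\[
\out(K)\le R^-\qquad\text{and}\qquad \inn(K)\le R^+ .
\]
\end{theorem}

The proof is in Section~\ref{pf:gen}. The right-hand sides involve neither the positions $t_j$ of the faces nor the lengths of the steps. They depend only on the signs of the numbers $\ip{u_j}{X_i}$, which is why no moments are needed.

\subsection{Controlling the Terms $R^-$ and $R^+$}

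There are two ways to bound the maximum. One counts the faces and ignores the dimension. The other uses the Vapnik--Chervonenkis dimension of half-spaces and ignores the number of faces.

\begin{theorem}\label{thm:R}
Under (A1), for either sign,
\begin{align}
\min\{1,R^\pm\}&\le2\sqrt{\frac{\log(m+1)}{Nq}},\label{eq:Rm}\\
\min\{1,R^\pm\}&\le C\sqrt{\frac{d\log(2/q)}{Nq}}.\label{eq:Rd}
\end{align}
\end{theorem}

The proof, in Section~\ref{pf:R}, uses a standard maximal inequality for (\ref{eq:Rm}) and a theorem of \citet{LLS} for (\ref{eq:Rd}).

\section{Application of General Results to Successive Sums}\label{sec:app}

\subsection{Polyhedra}

We begin with a fixed number of faces and no restriction on the dimension.

\begin{theorem}\label{thm:poly}
If $K$ is a polyhedron with at most $m$ faces and (A1) holds, then
\begin{equation}\label{eq:polyup}
|D_n(K)|\le2\sqrt{\frac{\log(m+1)}{nq}} .
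\end{equation}
Conversely, for all $m,n\ge1$ and $0<q\le1/2$, there are a law on $\RR^m$ and a polyhedron $K$ with at most $m$ faces that satisfy (A1) and
\begin{equation}\label{eq:polylow}
|D_n(K)|\ge c\min\left\{1,\sqrt{\frac{\log(m+1)}{nq}}\right\}.
\end{equation}
For $q=1/2$ the law can be taken symmetric.
\end{theorem}

The proof is in Section~\ref{pf:poly}. The theorem gives the order of the worst case in all three parameters. For symmetric laws, successive sums become close uniformly over polyhedra with $m=m(n)$ faces exactly when $\log m=o(n)$.

\subsection{Convex Sets}

Since (\ref{eq:Rd}) does not involve $m$, it passes to arbitrary convex sets. This gives our main result, which contains (\ref{eq:main}).

\begin{theorem}\label{thm:convex}
Under (A2), every convex Borel set $K\subseteq\RR^d$ satisfies
\[
\max\{\out(K),\inn(K)\}\le\varepsilon_n(q),\qquad\text{where}\quad
\varepsilon_n(q)=C\sqrt{\frac{d\log(2/q)}{nq}} .
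\]
Consequently $\rc(S_n,S_{n+1})\le\varepsilon_n(q)$.
\end{theorem}

For symmetric laws the bound becomes informative when $n$ is a large multiple of $d$. The next result shows that nearly this many summands can be necessary. Let $\gamma(d)$ be the supremum of $\sqrt n\,\rc(S_n,S_{n+1})$ over all $n\ge1$ and all symmetric laws on $\RR^d$.

\begin{theorem}\label{thm:lower}
If $d\ge33N\log(8N)$, there is a symmetric law on $\RR^d$ with $\rc(S_n,S_{n+1})\ge5/8$. Hence, for all $d\ge1$,
\[
c\sqrt{\frac d{\log(2d)}}\le\gamma(d)\le C\sqrt d .
\]
\end{theorem}

Both theorems are proved in Section~\ref{pf:convex}.

When the origin is not a deep point, we can apply Theorem~\ref{thm:convex} to translates of $F$.

\begin{corollary}\label{cor:drift}
Let $F$ be any law on $\RR^d$.
\begin{enumerate}
\item[(i)] If a point $a$ has depth at least $q$, then $\rc(S_n+a,S_{n+1})\le\varepsilon_n(q)$.
\item[(ii)] If $a$ and $(1+1/r)a$ both have depth at least $q$, where $r\ge1$ is an integer, then
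\[
\rc(S_n,S_{n+1})\le(2r+1)\,\varepsilon_n(q).
\]
\item[(iii)] The hypothesis of (ii) holds for some $a$, $r$ and $q>0$, unless $F$ is concentrated on a hyperplane that misses the origin.
\end{enumerate}
\end{corollary}

The proof is in Section~\ref{pf:drift}. Parts (ii) and (iii) recover the convex-set theorem of \citet{Z23}, and express its constant $c(F)$ through two geometric parameters. Every law has a point of depth at least $1/(d+1)$ \citep{Rado}. So by part (i), for every $F$ there is a vector $a$ such that $\rc(S_n+a,S_{n+1})\le Cd\sqrt{\log(2d)/n}$ for all $n$.

\section{Discussion}\label{sec:disc}

We have shown that the distribution-free stability of successive sums extends from half-lines to all convex sets. Because exits and entrances are bounded separately, the results also describe paths. Summing Theorem~\ref{thm:convex} over time shows that a symmetric random walk in $\RR^d$ moves between a fixed convex set and its complement at most $C\sqrt{dn}$ times, in expectation, during its first $n$ steps. On the line, changes of sign of symmetric walks were studied by \citet{EH}.

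Our bounds are exact on the line and sharp up to constants for polyhedra. For general convex sets three finer questions remain. First, the bounds on $\gamma(d)$ differ by a factor $\sqrt{\log d}$. Second, we do not know whether the factor $\log(2/q)$ in $\varepsilon_n(q)$ is needed when $d\ge2$. Third, the example in Theorem~\ref{thm:lower} has $n$ of order $d/\log d$, and a smaller power of $d$ may suffice when $n$ is much larger than $d$. For such $n$ our only lower bound is $c\sqrt{\log(d+1)/n}$, from Theorem~\ref{thm:poly}. The largest Gaussian perimeter of a convex set has order $d^{1/4}$ \citep{Ball,Naz}, which makes $d^{1/4}$ a natural candidate in that range. We have not proved this.

\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:line}}\label{pf:line}

Write $X=Q(U)$, where $U$ is uniform on $(0,1)$ and $Q(s)=\inf\{x:\PP(X\le x)\ge s\}$. Since $\PP(X\le0)\ge q$, we have $Q(q)\le0$. Let $L_1,L_2,\ldots$ have the law of $X$ given $U\le q$, and let $M_1,M_2,\ldots$ have the law of $X$ given $U>q$, all independent. Then $L_l\le0$ and $L_l\le M_i$ for all $i$ and $l$. Fix $x$ and put
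\[
a(i,l)=\PP(M_1+\cdots+M_i+L_1+\cdots+L_l>x).
\]
The two inequalities give $a(i,l+1)\le a(i,l)$ and $a(i,l+1)\le a(i+1,l)$.

Define $g(i)=a(i,n-i)$ for $0\le i\le n$, and $g(i)=1$ for $i>n$. Then $g$ is nondecreasing with values in $[0,1]$, and $a(i,n+k-i)\le g(i)$ for $0\le i\le n+k$. Conditioning on the number of summands with $U>q$, we obtain
\begin{align*}
\PP(S_{n+k}>x)-\PP(S_n>x)&\le\EE g(B_{n+k})-\EE g(B_n)\\
&=\sum_{j\ge0}\bigl(g(j+1)-g(j)\bigr)\bigl(\PP(B_{n+k}>j)-\PP(B_n>j)\bigr)\\
&\le\rho(B_n,B_{n+k}).
\end{align*}
The same argument for $-X$ gives $\PP(S_{n+k}<y)-\PP(S_n<y)\le\rho(B_n,B_{n+k})$ for every $y$. Letting $y$ decrease to $x$ proves (\ref{eq:line}). The Bernoulli law with mean $1-q$ satisfies (A2) and gives equality.

For $k=1$ we have $\PP(B_{n+1}>j)-\PP(B_n>j)=(1-q)\PP(B_n=j)$, which gives the first inequality in (\ref{eq:line1}). The second follows from the bound
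\[
\binom nj q^j(1-q)^{n-j}\le\frac1{\sqrt{2e\,nq(1-q)}},\qquad 0\le j\le n,\quad 0<q<1
\]
(see \citealp{Zeng}). Finally, take $q=1/(2n)$. For the extremal law, $\sqrt{nq}\,\rho(S_n,S_{n+1})\ge2^{-1/2}(1-q)^{n+1}$, and this tends to $1/\sqrt{2e}$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:gen}}\label{pf:gen}

We first find the effect of cutting an arbitrary set by one half-space.

\begin{lemma}\label{lem:cut}
Let $B$ be a Borel set, let $H=\{x:\ip ux\le t\}$, and put $A=B\setminus H$. Let $G$ be either $\{x:\ip ux>0\}$ or $\{x:\ip ux\ge0\}$, and let $p=F(G)$. Then
\[
(1-p)\bigl[\out(B\cap H)-\out(B)\bigr]+p\bigl[\inn(B\cap H)-\inn(B)\bigr]
\le\EE\bigl[1_A(S_N)\,(F_N(G)-p)\bigr].
\]
\end{lemma}

\begin{proof}
The set $B$ is the disjoint union of $B\cap H$ and $A$. Therefore
\begin{align}
\out(B\cap H)-\out(B)&=\PP(S_n\in B\cap H,\ S_N\in A)-\PP(S_n\in A,\ S_N\notin B),\label{eq:o}\\
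\inn(B\cap H)-\inn(B)&=\PP(S_n\in A,\ S_N\in B\cap H)-\PP(S_n\notin B,\ S_N\in A).\label{eq:i}
\end{align}

On the first event in (\ref{eq:o}) we have $\ip u{X_N}>0$. So that event is contained in $\{X_N\in G,\ S_N\in A,\ S_n\notin A\}$. Next, if $X_N\in G$ and $S_n\in A$, then $\ip u{S_N}\ge\ip u{S_n}>t$, and in that case $S_N\notin A$ forces $S_N\notin B$. So the second event in (\ref{eq:o}) contains $\{X_N\in G,\ S_n\in A,\ S_N\notin A\}$. Add and subtract $\PP(X_N\in G,\ S_n\in A,\ S_N\in A)$, and use the independence of $X_N$ and $S_n$. This gives
\begin{equation}\label{eq:o2}
\out(B\cap H)-\out(B)\le\PP(X_N\in G,\ S_N\in A)-p\,\PP(S_n\in A).
\end{equation}

On the first event in (\ref{eq:i}) we have $\ip u{X_N}<0$. So that event is contained in $\{X_N\notin G,\ S_n\in A,\ S_N\notin A\}$. If $X_N\notin G$ and $S_N\in A$, then $\ip u{S_n}\ge\ip u{S_N}>t$, and in that case $S_n\notin A$ forces $S_n\notin B$. So the second event in (\ref{eq:i}) contains $\{X_N\notin G,\ S_N\in A,\ S_n\notin A\}$. As before,
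\begin{equation}\label{eq:i2}
\inn(B\cap H)-\inn(B)\le(1-p)\,\PP(S_n\in A)-\PP(X_N\notin G,\ S_N\in A).
\end{equation}

Multiply (\ref{eq:o2}) by $1-p$ and (\ref{eq:i2}) by $p$, and add. The terms in $\PP(S_n\in A)$ cancel, and the right-hand side becomes
\[
\EE\bigl[1_A(S_N)\,(1_G(X_N)-p)\bigr].
\]
The pairs $(S_N,X_i)$, $1\le i\le N$, all have the same law. Hence $1_G(X_N)$ may be replaced by its average over $i$, which is $F_N(G)$.
\end{proof}

We now bound $\out(K)$. Let $G_j=\{x:\ip{u_j}x>0\}$ and $p_j=F(G_j)$, so that $1-p_j=F(E_{u_j}^-)>0$. Put $r_j=p_j/(1-p_j)$, and number the half-spaces so that $r_1\ge\cdots\ge r_m$. Define
\[
K_0=\RR^d,\qquad K_j=K_{j-1}\cap H_j,\qquad A_j=K_{j-1}\setminus H_j .
\]
Apply Lemma~\ref{lem:cut} to $K_{j-1}$, $H_j$ and $G_j$, and divide by $1-p_j$. We get
\begin{equation}\label{eq:step}
\out(K_j)-\out(K_{j-1})+r_j\bigl[\inn(K_j)-\inn(K_{j-1})\bigr]
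\le\EE\left[1_{A_j}(S_N)\left(1-\frac{F_N(E_{u_j}^-)}{F(E_{u_j}^-)}\right)\right].
\end{equation}
Sum over $j$. The sets $A_j$ are disjoint, so the right-hand sides add up to at most $R^-$. Since $\out(K_0)=0$, the exit terms add up to $\out(K)$. Since $\inn(K_0)=0$, summation by parts gives
\[
\sum_{j=1}^mr_j\bigl[\inn(K_j)-\inn(K_{j-1})\bigr]
=r_m\inn(K_m)+\sum_{j=1}^{m-1}(r_j-r_{j+1})\inn(K_j)\ge0 .
\]
Hence $\out(K)\le R^-$.

To bound $\inn(K)$, take instead $G_j=E^+_{u_j}$ and $p_j=F(G_j)>0$. Put $s_j=(1-p_j)/p_j$, renumber the half-spaces so that $s_1\ge\cdots\ge s_m$, and define $K_j$ and $A_j$ for this order. Dividing the inequality of Lemma~\ref{lem:cut} by $p_j$ gives
\[
\inn(K_j)-\inn(K_{j-1})+s_j\bigl[\out(K_j)-\out(K_{j-1})\bigr]
\le\EE\left[1_{A_j}(S_N)\left(\frac{F_N(E_{u_j}^+)}{F(E_{u_j}^+)}-1\right)\right].
\]
The same summation yields $\inn(K)\le R^+$. \hfill$\square$

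\subsection{Proof of Theorem~\ref{thm:R}}\label{pf:R}

Fix the sign. Put $E_j=E_{u_j}^\pm$, $\pi_j=F(E_j)\ge q$, and $Z_j=\pm(F_N(E_j)/\pi_j-1)$. Then $R^\pm=\EE\max\{0,Z_1,\ldots,Z_m\}$.

\emph{Proof of (\ref{eq:Rm}).} Let $L=\log(m+1)$. We may assume that $L\le Nq$, since otherwise the bound exceeds $1$. The variable $NF_N(E_j)$ is $\Bin(N,\pi_j)$, and $e^x-1-x\le x^2$ for $|x|\le1$. So for $0<\lambda\le Nq$, with $x=\pm\lambda/(N\pi_j)$,
\[
\log\EE e^{\lambda Z_j}\le N\pi_j(e^x-1-x)\le\frac{\lambda^2}{Nq}.
\]
By Jensen's inequality,
\[
e^{\lambda R^\pm}\le1+\sum_{j=1}^m\EE e^{\lambda Z_j}\le(m+1)e^{\lambda^2/(Nq)} .
\]
The choice $\lambda=\sqrt{LNq}$ gives $R^\pm\le2\sqrt{L/(Nq)}$.

\emph{Proof of (\ref{eq:Rd}).} We use the following case of the main theorem of \citet{LLS}. There is an absolute constant $C_0$ with this property. Let $\mathcal E$ be a finite family of measurable sets of Vapnik--Chervonenkis dimension at most $v$, let $0<\nu\le1/2$ and $\alpha,\delta\in(0,1)$, and suppose that
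\[
N\ge\frac{C_0}{\alpha^2\nu}\left(v\log\frac1\nu+\log\frac1\delta\right).
\]
Then, with probability at least $1-\delta$,
\begin{equation}\label{eq:LLS}
|F_N(E)-F(E)|\le\alpha\bigl(F_N(E)+F(E)+\nu\bigr)\qquad\text{for all }E\in\mathcal E .
\end{equation}

Apply this to the half-spaces $E_1,\ldots,E_m$, with $v=d+1$ and $\nu=q/2$. Put
\[
\ell=(d+1)\log(2/q),\qquad \Lambda=\frac{Nq}{2C_0},\qquad T=\max_j|Z_j| .
\]
It suffices to show that $\min\{1,\EE T\}\le C\sqrt{\ell/\Lambda}$. This is clear if $\Lambda\le16\ell$, so assume that $\Lambda>16\ell$.

For $\alpha\le1/2$, the event (\ref{eq:LLS}) implies $|Z_j|\le\alpha(|Z_j|+5/2)$ for every $j$, and hence $T\le5\alpha$. Thus $\PP(T>5\alpha)\le\exp(\ell-\alpha^2\Lambda)$. With $\alpha_0=\sqrt{2\ell/\Lambda}<1/2$, it follows that
\[
\PP(T>5\alpha)\le e^{-\alpha^2\Lambda/2}\qquad\text{for }\alpha_0\le\alpha\le1/2 .
\]
Moreover $T\le1/q\le e^\ell$ always. Therefore
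\[
\EE T\le5\alpha_0+5\int_0^\infty e^{-\alpha^2\Lambda/2}\,d\alpha+e^{\ell-\Lambda/8}
\le5\sqrt{\frac{2\ell}\Lambda}+5\sqrt{\frac{\pi}{2\Lambda}}+e^{-\Lambda/16}.
\]
Since $\ell\ge1$, this is at most $C\sqrt{\ell/\Lambda}$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:poly}}\label{pf:poly}

The upper bound (\ref{eq:polyup}) follows from (\ref{eq:Dmax}), Theorem~\ref{thm:gen} and (\ref{eq:Rm}). The lower bound rests on the next lemma.

\begin{lemma}\label{lem:atom}
Let $0<q\le1/2$, and let $Y_1,\ldots,Y_m$ be independent $\Bin(n,q)$ variables. There are integers $1\le m'\le m$ and $k\ge0$ such that
\[
\beta:=\PP\Bigl(\min_{j\le m'}Y_j=k\Bigr)\ge c\min\left\{1,\sqrt{\frac{\log(m+1)}{nq}}\right\}.
\]
\end{lemma}

\begin{proof}
By Chebyshev's inequality, $Y_1$ has an atom of mass at least $\frac34(4\sqrt{nq}+1)^{-1}$. This proves the lemma, with $m'=1$, when $nq\le1$ or $m<144$. In the remaining case take $m'=m$ and
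\[
r=\min\{\lfloor nq\rfloor,\ \lfloor\log_{144}m\rfloor\}\ge1 .
\]

Split the $n$ trials that make up $Y_1$ into $r$ blocks, each of size at least $n/(2r)$. The centered number $W$ of successes in a block has variance $\sigma^2\ge nq/(4r)\ge1/4$. Also $\EE W^4\le3\sigma^4+\sigma^2\le7\sigma^4$. H\"older's inequality gives $\EE|W|\ge\sigma/\sqrt7$, so the negative part of $W$ has mean at least $\sigma/6$. By the Paley--Zygmund inequality, $\PP(W\le-\sigma/12)\ge1/144$. The blocks are independent, and therefore
\[
\PP\bigl(Y_1\le nq-\sqrt{rnq}/24\bigr)\ge144^{-r}\ge1/m .
\]

Let $\theta(i)=\PP(Y_1\le i)$, and let $k$ be the least integer with $\theta(k)\ge1/(2m)$. By the last display,
\[
\eta:=1-\frac k{nq}\ge\frac1{24}\sqrt{\frac r{nq}} .
\]
For $1\le i\le k$ we have
\[
\frac{\PP(Y_1=i-1)}{\PP(Y_1=i)}=\frac{i(1-q)}{(n-i+1)q}\le\frac k{nq},
\]
so $\theta(k-1)\le(1-\eta)\theta(k)$. Since also $\theta(k-1)<1/(2m)\le\theta(k)$, the interval $[\theta(k-1),\theta(k)]\cap[0,1/m]$ has length at least $\eta/(2m)$. On $[0,1/m]$ we have $m(1-x)^{m-1}\ge m/e$. Hence
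\[
\beta=\int_{\theta(k-1)}^{\theta(k)}m(1-x)^{m-1}\,dx\ge\frac\eta{2e}.
\]
As $r\ge c\min\{nq,\log(m+1)\}$, the lemma follows.
\end{proof}

Take $m'$, $k$ and $\beta$ from the lemma, and keep the notation $\theta(i)=\PP(Y_1\le i)$. Let $X\in\RR^m$ have independent Bernoulli coordinates with mean $1-q$, and let
\[
K=\{x:x_j\le n-k\text{ for all }j\le m'\}.
\]
Then (A1) holds. A given coordinate of $S_n$ has the law of $n-Y_1$, so it is at most $n-k$ with probability $1-\theta(k-1)$. For $S_{n+1}$ the corresponding probability is $q(1-\theta(k-1))+(1-q)(1-\theta(k))$. By the convexity of $x\mapsto x^{m'}$,
\[
D_n(K)\ge(1-q)\left[(1-\theta(k-1))^{m'}-(1-\theta(k))^{m'}\right]\ge\beta/2 .
\]
This proves (\ref{eq:polylow}).

For the symmetric example, apply the lemma with $q=1/2$ and let $X$ be uniform on $\{-1,1\}^m$. Let $V_n$ be the largest of the first $m'$ coordinates of $S_n$. Then $V_n$ has an atom of mass $\beta$ at $t=n-2k$. The variable $V_{n+1}$ has the opposite parity, so it puts no mass in $(t-\frac12,t]$. The two distribution functions therefore differ by at least $\beta/2$ at $s=t$ or at $s=t-\frac12$. Take $K=\{x:x_j\le s\text{ for all }j\le m'\}$. \hfill$\square$

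\subsection{Proof of Theorems~\ref{thm:convex} and~\ref{thm:lower}}\label{pf:convex}

\subsubsection{Proof of Theorem~\ref{thm:convex}}

For polyhedra, the claim follows from Theorem~\ref{thm:gen} and (\ref{eq:Rd}). Let $\mu$ be the sum of the laws of $S_n$ and $S_N$. For any Borel sets $K$ and $K'$, both $|\out(K)-\out(K')|$ and $|\inn(K)-\inn(K')|$ are at most $\mu(K\triangle K')$. It is therefore enough to approximate a nonempty convex Borel set $K$ by polyhedra in $\mu$-measure.

Fix $\delta>0$. By inner regularity, $K$ contains a nonempty compact set whose complement in $K$ has $\mu$-measure less than $\delta$. Its convex hull $K^*$ is compact and is contained in $K$. The set $K^*$ is a countable intersection of closed half-spaces, so some polyhedron $K'\supseteq K^*$ has $\mu(K'\setminus K^*)<\delta$. Then $\mu(K\triangle K')<2\delta$. The bound on $\rc$ follows from (\ref{eq:Dmax}). \hfill$\square$

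\subsubsection{Proof of Theorem~\ref{thm:lower}}

We use a random centrally symmetric polytope, together with the least-squares dual certificate familiar from sparse recovery \citep{Fuchs}.

Let $M=4N^2$, and let $v_1,\ldots,v_M$ be independent standard Gaussian vectors in $\RR^d$. Given these vectors, let $F$ be uniform on $\{\pm v_1,\ldots,\pm v_M\}$, and put
\[
K=n\cdot\operatorname{conv}\{\pm v_1,\ldots,\pm v_M\}.
\]
Then $S_n\in K$ always. We show that $\PP(S_N\notin K)\ge5/8$, where the probability includes the choice of the $v_i$. By Fubini's theorem the same bound then holds for some fixed choice.

Write $X_j=\xi_jv_{I_j}$, with independent uniform signs $\xi_j$ and independent uniform indices $I_j$. The indices $I_1,\ldots,I_N$ fail to be distinct with probability at most $\binom N2/M\le1/8$. Condition on distinct indices and on $\xi=(\xi_1,\ldots,\xi_N)^\top$. Let $V$ be the $d\times N$ matrix with columns $v_{I_j}$, and put
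\[
u=V(V^\top V)^{-1}\xi .
\]
Then $\ip u{v_{I_j}}=\xi_j$ for every $j$, and so $\ip u{S_N}=N$.

The Wishart matrix $V^\top V$ satisfies $\EE(V^\top V)^{-1}=(d-N-1)^{-1}\mathrm{Id}$. Hence $\EE|u|^2=N/(d-N-1)$. By Markov's inequality, $|u|^2\le8N/(d-N-1)$ except with probability at most $1/8$. The remaining vectors $v_i$ are independent of $u$. Given such a $u$, the probability that $|\ip u{v_i}|>1$ for one of them is at most
\[
2M\exp\left(-\frac{d-N-1}{16N}\right)\le8N^2(8N)^{-2}=\frac18 .
\]
Here we used $d-N-1\ge32N\log(8N)$, which follows from the hypothesis because $N\ge2$.

So with probability at least $5/8$ there is a vector $u$ with $\ip u{S_N}=N$ and $|\ip u{v_i}|\le1$ for all $i$. On that event $\ip ux\le n$ for every $x\in K$, and $S_N\notin K$. This proves the first assertion.

For large $d$, take the largest $N$ with $33N\log(8N)\le d$. Then $\gamma(d)\ge\frac58\sqrt{N-1}\ge c\sqrt{d/\log(2d)}$. For the remaining $d$, a simple random walk along one axis, with $n=1$ and $K=\{0\}$, gives $\gamma(d)\ge1/2$. The upper bound on $\gamma(d)$ is Theorem~\ref{thm:convex} with $q=1/2$. \hfill$\square$

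\subsection{Proof of Corollary~\ref{cor:drift}}\label{pf:drift}

The distance $\rc$ satisfies the triangle inequality, and it is unchanged when both arguments are translated by the same vector.

(i) Theorem~\ref{thm:convex}, applied to the vectors $X_i-a$, gives $\rc(S_n-na,\,S_N-Na)\le\varepsilon_n(q)$. Translate both arguments by $Na$.

(ii) Apply (i) to $a$ and to $a+a/r$. This gives $\rc(S_n,S_n+a/r)\le2\varepsilon_n(q)$. Repeating the shift $r$ times gives $\rc(S_n,S_n+a)\le2r\varepsilon_n(q)$. One more use of (i) completes the proof.

(iii) Let $L$ be the affine hull of the support of $F$. If $0\notin L$, then $L$ lies in a hyperplane that misses the origin. So we may assume that $L$ is a linear subspace, and the case $L=\{0\}$ is trivial. Choose $a$ in the relative interior of the convex hull of the support. For large $r$, the point $(1+1/r)a$ lies in that relative interior too.

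It remains to check that every point $b$ of the relative interior has positive depth. The probability $\PP(\ip u{X-b}\ge0)$ depends only on the projection of $u$ onto $L$, and it equals $1$ when that projection is zero. For unit vectors $u\in L$, the function $u\mapsto\PP(\ip u{X-b}>0)$ is positive, and by Fatou's lemma it is lower semicontinuous. It therefore has a positive minimum on the unit sphere of $L$. \hfill$\square$

\end{document}
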